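\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{The range of the exact Ramsey principle for block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathfrak F}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\con}{{}^\frown}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
Rosendal proved that analytic sets of block sequences over a countable field are strategically Ramsey. We extend this to Suslin sets over any model that admits a Ramsey subspace, and show that the existence of such subspaces is exactly what is needed for $\bS^1_2$ sets. We then prove that, over every field other than $\Ftwo$, the principle for all sets implies the perfect set property, and that over infinite fields it implies the Baire property. It follows that the principle for $\bP^1_2$ sets has the strength of an inaccessible cardinal precisely when the field has more than two elements.
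\end{abstract}

\maketitle

\section{Introduction}
Gowers' dichotomy for block sequences in Banach spaces \cite{gowers} was given an exact form by C. Rosendal \cite{rosendal}: over a countable field, every analytic set of block sequences is strategically Ramsey. He obtained the same for $\bS^1_2$ sets from $\mathrm{MA}_{\omega_1}$. Some hypothesis is needed, since J. L\'opez-Abad \cite{coding} found a coanalytic counterexample in $L$. For larger classes, J. Bagaria and L\'opez-Abad \cite{BL} proved Gowers' dichotomy for projective sets after collapsing a Mahlo cardinal. The exact principle was proved by I. Smythe \cite{smythe} for sets in $L(\R)$, from a supercompact cardinal, and by N. de Rancourt \cite{dR} from the determinacy of games on reals. A theorem of C. Yung \cite{yung2} gives it in Solovay's model when the field is $\Ftwo$.

We are concerned here with hypotheses that are also necessary. Our basic notion is that of a subspace which is \emph{Ramsey over} a model $M$. It asks only for homogeneity with respect to sets of vectors in $M$, yet one such subspace witnesses the dichotomy for all sets that are Suslin over $M$ (Theorem \ref{main}). Rosendal's theorem is the case of a countable $M$. Theorem \ref{exact} is a converse: all $\bS^1_2$ sets are strategically Ramsey if and only if Ramsey subspaces exist over suitable inner models. Unless the field is $\Ftwo$, this is equivalent to the principle for coanalytic sets. Thus Martin's axiom is replaced by the optimal hypothesis. The notion and the equivalence are modelled on work of A. Mathias \cite{mathias} and of H. Judah and S. Shelah \cite{JS} on subsets of $\N$.

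Beyond this level, the principle implies other regularity properties. Over any field except $\Ftwo$, finite or infinite, it yields the perfect set property (Theorem \ref{psp}). Over an infinite field it also yields the Baire property (Theorem \ref{bp}). Both implications hold for all sets in $\mathrm{ZF}+\mathrm{DC}$, and level by level in the projective hierarchy. This determines the consistency strength of the principle for $\bP^1_2$ sets over every field, and for all sets over every field but $\Ftwo$. We do not determine the strength of the principle for all sets over $\Ftwo$.

\section{Notation}
Let $\F$ be a finite or countable field and $E$ an $\F$-vector space with basis $(e_n)_{n\in\N}$. We regard the elements of $E$ as hereditarily finite sets. All models are assumed to contain $\F$, and all real parameters to code it. By a \emph{vector} we mean a non-zero element of $E$, and $\Seq$ and $E^\infty$ are the sets of finite and of infinite sequences of vectors. The latter is Polish as a product of discrete spaces.

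Let $\min v$ be the least element of the support of $v$. We write $n<v$ if $n<\min v$, and $v<w$ if the support of $v$ lies below $\min w$. A \emph{block sequence} is a $<$-increasing sequence of vectors. It is \emph{normalised} if the first non-zero coefficient of each term is $1$. A \emph{subspace} is always the span $[\x]$ of an infinite block sequence $\x$, and $X,Y,V,W$ denote subspaces. The \emph{basis} of $X$ is the normalised block sequence spanning it, and a \emph{tail} of $X$ is the span of a final segment of the basis. We write $Y\subseteq^*X$ if $X$ contains a tail of $Y$. Given $X_0\supseteq X_1\supseteq\ldots$, diagonalisation produces $Y\subseteq X_0$ with $Y\subseteq^*X_n$ for all $n$.

A set $S$ of vectors is \emph{small} in $X$ if it misses a tail of $X$, and \emph{large} in $X$ if it meets every $Y\subseteq X$. In either case, $X$ \emph{decides} $S$. The two properties are exclusive and pass to every $Y\subseteq^*X$. Any $X$ has a subspace deciding countably many given sets. We let $\I_X$ be the ideal of sets small in $X$.

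Standard set theoretical facts used without reference can be found in \cite{kanamori}.

\section{Strategies in the two games}
In Gowers' game $G_X(\vec z)$, player I chooses subspaces $Y_k\subseteq X$ and player II answers with vectors $x_k\in Y_k$. In the infinite asymptotic game $F_X(\vec z)$, I chooses increasing integers $n_k$ and II answers with vectors $x_k\in X$ such that $n_k<x_k$. In both games $\x=(x_k)$ must be a block sequence, and the outcome is $\vec z\con\x$.

\begin{defi}[Rosendal]
A set $\A\subseteq E^\infty$ is \emph{strategically Ramsey} if for all $V$ and $\vec z$ there is $W\subseteq V$ such that II has a strategy in $G_W(\vec z)$ to play in $\A$, or I has a strategy in $F_W(\vec z)$ to play outside $\A$.
\end{defi}

Both alternatives have witnesses that are reals. Say that a block sequence $\x$ \emph{obeys} $\sigma\colon\Seq\to\N$ if $\sigma(\x|k)<x_k$ for all $k$. The second alternative says that, for some $\sigma$, we have $\vec z\con\x\notin\A$ whenever $\x$ is a block sequence of $W$ obeying $\sigma$.

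A \emph{$W$-tree} is a non-empty tree $T$ of finite block sequences of $W$ such that $T_t=\{v\mid t\con v\in T\}$ is large in $W$ for all $t\in T$. The first alternative says that there is a $W$-tree all of whose branches $\x$ satisfy $\vec z\con\x\in\A$. Indeed, II can stay inside any $W$-tree. Conversely, given a strategy for II, build $T$ by attaching to each $t\in T$ one position, played according to the strategy, which produces $t$ and extends the position attached to the predecessor of $t$. Then let $T_t$ be the set of all replies of the strategy to the possible next moves of I. Note that a $W$-tree has a branch inside every $Y\subseteq W$.

\begin{lemma}\label{sparse}
Given $\sigma$, $W$ and a finite $C\subseteq\F$, the basis of $W$ has a subsequence $(w_n)$ such that every block sequence of linear combinations of the $w_n$ with coefficients in $C$ obeys $\sigma$.
\end{lemma}

\begin{proof}
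Choose $w_n$ beyond $\sigma(t)$ for each of the finitely many block sequences $t$ formed in this way from $w_0,\ldots,w_{n-1}$.
\end{proof}

The field $\Ftwo$ is exceptional for the following well-known reason (cf. \cite{dR}).

\begin{lemma}\label{two}
Let $\F=\Ftwo$ and let $\A$ be strategically Ramsey. For all $V$ and $\vec z$ there is $W\subseteq V$ such that $\vec z\con\x\in\A$ holds for all or for none of the block sequences $\x$ of $W$. In particular, the complement of $\A$ is strategically Ramsey.
\end{lemma}

\begin{proof}
If I wins below some $X\subseteq V$, apply Lemma \ref{sparse} with $C=\F$. Otherwise II wins by means of an $X$-tree $T$. By Hindman's theorem \cite{hindman}, every $Y\subseteq X$ has a subspace whose vectors lie all inside or all outside $T_t$, and the latter is impossible. Diagonalising, we find $Y\subseteq X$ in which the complement of every $T_t$ is small. So there is $\sigma$ such that all block sequences of $Y$ obeying $\sigma$ are branches of $T$, and Lemma \ref{sparse} applies again.
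\end{proof}

\section{Ramsey subspaces decide Suslin sets}
In this section $M$ is a transitive model of ZFC, or of a large enough finite part of it. It may be a set or a proper class.

\begin{defi}
A subspace $W$ is \emph{Ramsey over $M$} if $\I_W\cap M\in M$ and
\begin{itemize}
\item[(R1)] $W$ decides every set of vectors in $M$,
\item[(R2)] for every sequence $(S_n)\in M$ of sets small in $W$, there is a tail of $W$ in which $v<w$ implies $w\notin S_{\min v}$.
\end{itemize}
\end{defi}

For a fixed sequence $(S_n)$ of sets small in $W$, the conclusion of (R2) passes to every $Y\subseteq^*W$. It can also be achieved by shrinking $W$: take a subsequence $(w_n)$ of the basis such that $[w_{n+1},w_{n+2},\ldots]$ misses $S_{\min w_n}$ for each $n$.

\begin{lemma}\label{exist}
If $M$ contains only countably many sets of reals and $V\in M$, then some $W\subseteq V$ is Ramsey over a generic extension of $M$.
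\end{lemma}

\begin{proof}
In $M$, the subspaces of $V$ form a $\sigma$-closed forcing under $\subseteq^*$. Choose $Y_0\supseteq Y_1\supseteq\ldots$ meeting all its dense sets in $M$, let $H$ be the generic filter they generate, and take $W\subseteq V$ with $W\subseteq^*Y_n$ for all $n$. The models $M$ and $M[H]$ have the same reals.

A set $S$ is large in $Y$ exactly when the tree of finite block sequences of $Y$ whose span misses $S$ is well-founded. So largeness, like smallness, is absolute for $M$. By genericity, each $S\in M$ is decided by some $Y\in H$, and then $W$ decides it in the same way. This gives (R1), and shows that $\I_W\cap M[H]$ is definable in $M[H]$. For (R2), note that densely many $Y$ decide all the $S_n$ and, if these are all small in $Y$, satisfy the conclusion of (R2). One such $Y$ lies in $H$.
\end{proof}

\begin{lemma}\label{regular}
If $W$ is Ramsey over $M$, there is $\sigma_W$ with the following property. For every block sequence $\x$ of $W$ obeying $\sigma_W$ and every family $(S_t)_{t\in\Seq}\in M$ of sets small in $W$, we have $x_k\notin S_{\x|k}$ for all but finitely many $k$.
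\end{lemma}

\begin{proof}
Let $(t_n)\in M$ enumerate $\Seq$ without repetitions, let $(w_n)$ be the basis of $W$, and let $\sigma_W(t_n)$ be the maximum of the support of $w_n$. Apply (R2) to $S'_n=\bigcup_{m\leq n}S_{t_m}$. If $\x|k=t_n$ and $k$ is large, then $w_n<x_k$ both lie in the resulting tail. Hence $x_k\notin S'_{\min w_n}\supseteq S_{t_n}$.
\end{proof}

We use a broad notion of Suslin set. A \emph{code} is a triple $c=(Q,s,\D)$, where
\begin{itemize}
\item $Q$ is a partial order with a largest element $1_c$,
\item $s\colon Q\to\Seq$ satisfies $s(q')\supseteq s(q)$ whenever $q'\leq q$,
\item $\D$ is a family of downward closed subsets of $Q$, which includes the set $\{q\mid s(q)\text{ has length at least }n\}$ for each $n$.
\end{itemize}
Let $\A_c$ be the set of sequences $\bigcup_{q\in g}s(q)$, where $g\subseteq Q$ is a filter meeting all members of $\D$. We say that $\A$ is \emph{Suslin over $M$} if $\A=\bigcup_{c\in J}\A_c$ for a set $J\in M$ of codes whose families $\D$ are countable. They need not be countable in $M$.

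For example, if $U\in M$ is a tree on $E\times\lambda$ for an ordinal $\lambda$, its projection $p[U]\subseteq E^\infty$ is Suslin over $M$. Here $Q$ is $U$ under reverse inclusion, $s$ is the first coordinate, and $\D$ consists of the obligatory sets.

\begin{thm}\label{main}
Let $W$ be Ramsey over $M$. For every $\A$ that is Suslin over $M$ and every $\vec z$, either II has a strategy in $G_W(\vec z)$ to play in $\A$, or I has a strategy in $F_W(\vec z)$ to play outside $\A$.
\end{thm}

The proof uses a derivative, as in Mansfield's perfect set theorem, and ranks of the kind familiar from Laver and Hechler forcing.

\begin{proof}
Small and large refer to $W$. Call $C\subseteq\Seq$ \emph{closed} if $\{v\mid t\con v\in C\}$ is small for every $t\notin C$. Intersections of closed sets are closed. The least closed superset $\cl(O)$ of a set $O$ is obtained by transfinite iteration: at each stage, add those $t$ for which the set of $v$ with $t\con v$ already present is not small. Since $\I_W\cap M\in M$, this takes place inside $M$ when $O\in M$. In that case, by (R1), each $t\in\cl(O)\setminus O$ has a large set of successors that entered at earlier stages. Thus, in Gowers' game, II can get from any $t\in\cl(O)$ into $O$ in finitely many moves.

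Work in $M$ and let $c=(Q,s,\D)\in J$. Let $\xi\mapsto D_\xi$ be a map from the ordinals to $\D$ taking every value cofinally often. Define closed sets $C^\xi_q$, for $q\in Q$, by starting with $C^0_q=\Seq$, taking intersections at limits, and setting
\begin{align*}
O^\xi_q&=\{t\mid\exists q'\in D_\xi\;(q'\leq q\;\&\;s(q')\subseteq t\;\&\;t\in C^\xi_{q'})\},\\
C^{\xi+1}_q&=C^\xi_q\cap\cl(O^\xi_q).
\end{align*}
From some stage on these are constant, with values $C_q$. So, for all $q\in Q$ and $D\in\D$,
\begin{equation}\label{fix}
C_q\subseteq\cl\big(\{t\mid\exists q'\in D\;(q'\leq q\;\&\;s(q')\subseteq t\;\&\;t\in C_{q'})\}\big).
\end{equation}
Do this separately for each code, and put $C=\cl(\bigcup_{c\in J}C_{1_c})$.

Suppose $\vec z\in C$. Then II first moves into $C_{q_0}$, where $q_0=1_c$ for some $c\in J$, and enumerates the family $\D$ of this code as $D^0,D^1,\ldots$. Having reached $C_{q_n}$, II uses \eqref{fix} to reach a position $t\in C_{q_{n+1}}$ with $q_{n+1}\in D^n$, $q_{n+1}\leq q_n$ and $s(q_{n+1})\subseteq t$. The lengths of the $s(q_n)$ tend to infinity, so this describes an infinite run. The filter generated by the $q_n$ shows that the outcome is in $\A_c$.

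Suppose instead that $\vec z\notin C$. Since $C$ is closed, I can keep the position outside $C$ throughout $F_W(\vec z)$, while also making II obey $\sigma_W$. Let $\y$ be an outcome. Assume towards a contradiction that $\y=\bigcup_{q\in g}s(q)$ for a code $c=(Q,s,\D)\in J$ and a filter $g$ meeting all members of $\D$.

For $q\in Q$, let $\rho_q(t)$ be the least $\xi$ such that $t\notin C^\xi_q$, or $\infty$ if there is none. Since the $C^\xi_q$ are closed, each set $\{v\mid\rho_q(t\con v)>\rho_q(t)\}$ is small, and for fixed $q$ these sets form a family in $M$. By Lemma \ref{regular}, the sequence $\rho_q(\y|k)$ is eventually non-increasing. It therefore has an eventual value $r_q$. As $\y$ stays outside $C$, we have $r_{1_c}<\infty$.

Choose $q\in g$ with $r_q$ least. Then $r_q$ is a successor ordinal $\xi+1$. Since $g$ is a filter and $D_\xi$ is downward closed, there is $q'\in g\cap D_\xi$ with $q'\leq q$. For large $k$ we have $\y|k\in C^\xi_q\setminus C^{\xi+1}_q$, and so $\y|k\notin O^\xi_q$. We also have $s(q')\subseteq\y|k$, so it follows that $\y|k\notin C^\xi_{q'}$. Hence $r_{q'}\leq\xi$, a contradiction.
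\end{proof}

An analytic set is the projection of a countable tree, which belongs to a countable $M$. So Lemma \ref{exist} and Theorem \ref{main} contain Rosendal's theorem.

\section{Strategically Ramsey sets under collapse and determinacy}

\begin{cor}\label{solovay}
After the L\'evy collapse of an inaccessible cardinal $\kappa$, every subset of $E^\infty$ definable from reals and ordinals is strategically Ramsey. Hence, in $L(\R)$ of the extension, all sets are strategically Ramsey.
\end{cor}

\begin{proof}
Given $\A$ and $V$, let $M$ be the extension by a bounded part of the collapse containing $V$ and the real parameters. By \cite{solovay}, there is a formula $\psi$ with parameters in $M$ such that $\x\in\A$ if and only if $M[\x]\models\psi(\x)$. Moreover, every $\x$ lies in $M[g]$ for some $M$-generic $g\subseteq\beta^{<\omega}$ with $\beta<\kappa$.

Consider in $M$ all $\beta<\kappa$, $p\in\beta^{<\omega}$ and nice names $\dot\x$ such that $p$ forces $\dot\x\in E^\infty$ and $M[\dot\x]\models\psi(\dot\x)$. Each triple gives a code. Let $Q$ be the set of conditions below $p$ and $\D$ the family of its dense open subsets in $M$. Let $s(q)$ be the longest initial segment of $\dot\x$ that is decided by $q$ and is no longer than $q$. These codes show that $\A$ is Suslin over $M$, and thus over any generic extension of $M$. Apply Lemma \ref{exist} and Theorem \ref{main}. The last assertion follows because the witnesses are reals.
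\end{proof}

\begin{cor}
In $\mathrm{ZF}+\mathrm{DC}_\R+\mathrm{AD}$, every projection of a tree on $E\times\lambda$ is strategically Ramsey. Under $\mathrm{AD}^+$, every set is strategically Ramsey.
\end{cor}

\begin{proof}
For a tree $U$, let $M=L[U,V,\F]$. Since $\omega_1$ is measurable, it is inaccessible in $M$, so $M$ has countably many sets of reals. Lemma \ref{exist} and Theorem \ref{main} apply, all choices being made from well-ordered sets. By Woodin's basis theorem, under $\mathrm{AD}^+$ every true $\Sigma^2_1$ statement has a witness which is the projection of a tree on ordinals (see \cite{larson}). The existence of a set that is not strategically Ramsey is such a statement.
\end{proof}

\section{The exact hypothesis for coanalytic and $\bS^1_2$ sets}
When $\F\neq\Ftwo$, player II can transmit a real by rescaling vectors. This kind of coding is due to L\'opez-Abad \cite{coding}; see also \cite{yung1}. We use it in the following form.

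\begin{lemma}\label{unif}
Suppose that $\F\neq\Ftwo$, $n\geq1$, and all $\bP^1_n$ sets are strategically Ramsey. Let $P$ be Polish, and let $R$ be a $\bS^1_{n+1}$ relation assigning a non-empty set $R_\x\subseteq P$ to each normalised block sequence $\x$ of $V$. Then there are $W\subseteq V$ and an analytic set $K\subseteq\bigcup_\x R_\x$ such that every $Y\subseteq W$ contains a normalised block sequence $\x$ with $R_\x\cap K\neq\emptyset$.

In $\mathrm{ZF}+\mathrm{DC}$, if all sets are strategically Ramsey, this holds for arbitrary $R$.
\end{lemma}

\begin{proof}
Replacing $P$ by $P\times\N^\N$, and projecting $K$ at the end, we may assume that $R$ is $\bP^1_n$. Fix a Borel surjection $\pi\colon2^\N\to P$ and a scalar $b\neq0,1$. For a block sequence $\x$ of $V$, let $\bar\x$ be its normalisation, and let $\epsilon(\x)\in2^\N$ record for which $k$ we have $x_k=\bar x_k$. The set
$$
\A=\{\x\mid\pi(\epsilon(\x))\in R_{\bar\x}\}
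$$
is $\bP^1_n$. Given any $W\subseteq V$ and $\sigma$, Lemma \ref{sparse} provides a normalised sequence in $W$ all of whose termwise rescalings by $1$ or $b$ obey $\sigma$. These rescalings realise every value of $\epsilon$, so one of them lies in $\A$. Thus I cannot play outside $\A$ in any $F_W$. Hence there are $W\subseteq V$ and a $W$-tree whose branches lie in $\A$. Let $K$ be the image under $\pi\circ\epsilon$ of its set of branches. If $\x$ is a branch inside $Y$, then $R_{\bar\x}$ meets $K$.
\end{proof}

Below, $L[a,\I_W]$ is the model constructed relative to the predicates $a$ and $\I_W$. It satisfies ZFC and contains its own intersection with $\I_W$.

\begin{thm}\label{exact}
The following are equivalent.
\begin{enumerate}
\item All $\bS^1_2$ sets are strategically Ramsey.
\item For every real $a$ and every $V$, some $W\subseteq V$ is Ramsey over $L[a,\I_W]$.
\item For every real $a$ and every $V$, some $W\subseteq V$ is Ramsey over an inner model containing $a$.
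\end{enumerate}
If $\F\neq\Ftwo$, they are also equivalent to
\begin{enumerate}
\item[(4)] All coanalytic sets are strategically Ramsey.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (1) implies (4). By Shoenfield's theorem, a $\Sigma^1_2(a)$ set is the projection of a tree in $L[a]$. So (3) implies (1) by Theorem \ref{main}. Assume now that (2) fails for $a$ and $V$. We refute (4) if $\F\neq\Ftwo$, and (1) if $\F=\Ftwo$.

An \emph{obstacle} for $W$ is either a set of vectors not decided by $W$, or a sequence of sets small in $W$ for which the conclusion of (R2) fails. For $W\subseteq V$, let $\lambda(W)$ be the least $\gamma$ such that $L_\gamma[a,\I_W]$ contains an obstacle for $W$. This ordinal is countable. Indeed, the transitive collapse of a countable elementary submodel of a large limit level fixes sets of vectors and sequences of them, and so is a countable level of the same hierarchy.

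Suppose $Y,W\subseteq V$ and $Y\subseteq^*W$. The ideals $\I_Y$ and $\I_W$ agree on sets decided by $W$. Hence, by induction, $L_\gamma[a,\I_Y]=L_\gamma[a,\I_W]$ for all $\gamma\leq\lambda(W)$. For $\gamma<\lambda(W)$ these levels contain no obstacle for $Y$, by heredity. Therefore
\begin{equation}\label{mono}
Y\subseteq^*W\;\Longrightarrow\;\lambda(Y)\geq\lambda(W).
\end{equation}
Since $L_{\lambda(W)}[a,\I_W]$ is countable, we can diagonalise to find $Y\subseteq W$ for which it contains no obstacle, and then $\lambda(Y)>\lambda(W)$. Iterating, and using \eqref{mono} at limits, we see that $\lambda$ is unbounded in $\omega_1$ below every $W\subseteq V$.

Let $\WO$ be the set of well-orderings $u$ of $\N$, and $|u|$ the order type of $u$. A code for $L_{|u|}[a,\I_W]$, with its canonical well-ordering, is obtained from $u,a,W$ by arithmetical recursion along $u$. Being an obstacle for $W$ is an analytic condition.

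Suppose that $\F\neq\Ftwo$ and that (4) holds. By the preceding paragraph, the relation
$$
R_\x=\{u\in\WO\mid\lambda([\x])\leq|u|\}
$$
is $\bS^1_2$. Take $W$ and $K$ from Lemma \ref{unif}. Since $K\subseteq\WO$ is analytic, its order types are bounded by some $\beta<\omega_1$. Choose $Y\subseteq W$ with $\lambda(Y)>\beta$. By \eqref{mono}, $R_\x$ misses $K$ for every $\x$ in $Y$, a contradiction.

Suppose finally that $\F=\Ftwo$ and that (1) holds. Here we adapt an idea from \cite{JS}. Let $o(W)$ be the first obstacle for $W$ in the canonical well-ordering of $L[a,\I_W]$. Subspaces with a common tail have the same first obstacle. Let $\A$ consist of the block sequences $\x$ of $V$ such that either $o([\x])$ is a set $S$ and $x_0\in S$, or $o([\x])$ is a sequence $(S_n)$ and $x_1\in S_{\min x_0}$. This set is $\bS^1_2$. By Lemma \ref{two}, membership in $\A$ is constant on the block sequences of some $W\subseteq V$.

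Any pair $x_0<x_1$ in $W$ can be continued by a final segment of the basis of $W$, giving $\x$ with $o([\x])=o(W)$. If $o(W)$ is a set $S$, it is neither small nor large, so $x_0$ can be chosen inside or outside $S$. If $o(W)$ is a sequence $(S_n)$, there are $x_0<x_1$ in $W$ with $x_1\in S_{\min x_0}$. Since $S_{\min x_0}$ is small, $x_1$ can also be chosen outside it. In both cases membership in $\A$ is not constant.
\end{proof}

\section{Perfect sets and the Baire property}
If $a_0,\ldots,a_m$ are the non-zero coefficients of $v$, in order, put
$$
\osc(v)=|\{i<m\mid a_i\neq a_{i+1}\}|.
$$
This is the function used in \cite{LNPS} to show that there is no canonical partition when $\F\neq\Ftwo$. It is invariant under scaling. If $v<w$, then $\osc(v+bw)-\osc(v)-\osc(w)$ is $0$ or $1$ for $b\neq0$, and both values occur when $\F\neq\Ftwo$. Hence, as observed in \cite{LNPS}, the values of $\osc$ on any subspace then include arbitrarily long intervals.

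Let $\T=\R/\mathbb Z$, and let $\norm\theta$ be the distance from $\theta\in\T$ to $0$. Each $\theta$ gives a colouring $v\mapsto\osc(v)\theta$. We show that only finitely many of these can be nearly constant on a given large set.

\begin{lemma}\label{finite}
Suppose $\F\neq\Ftwo$ and $S$ is large in $W$. Then the set
$$
\Theta(S)=\{\theta\in\T\mid\norm{(\osc(v)-\osc(v'))\theta}\leq\tfrac1{10}\text{ for all }v,v'\in S\}
$$
is finite.
\end{lemma}

\begin{proof}
Suppose not. By compactness, there are arbitrarily small reals $\delta>0$ that represent differences of two elements of $\Theta(S)$. Fix $v_0\in S$. If such a $\delta$ satisfies $\osc(v_0)\delta\leq\frac1{20}$, then
\begin{equation}\label{quarter}
\norm{\osc(v)\delta}\leq\tfrac15+\tfrac1{20}=\tfrac14\qquad\text{for all }v\in S.
\end{equation}

We construct a block sequence in $W$ whose span misses $S$. Given $y_0,\ldots,y_{k-1}$, let $B$ be the total size of their supports. Choose $\delta>0$ satisfying \eqref{quarter} and $(B+1)\delta<\frac14$. Since $\osc$ takes arbitrarily many consecutive values on each tail of $W$, there is $y_k\in W$, beyond the previous vectors, with $\norm{\osc(y_k)\delta-\frac12}\leq\delta$. Let $v$ be a linear combination of $y_0,\ldots,y_k$ in which $y_k$ occurs. Then $0\leq\osc(v)-\osc(y_k)\leq B$, whence
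$$
\norm{\osc(v)\delta}\geq\tfrac12-(B+1)\delta>\tfrac14.
$$
So $v\notin S$. Thus $[y_0,y_1,\ldots]$ misses $S$, a contradiction.
\end{proof}

\begin{thm}[$\mathrm{ZF}+\mathrm{DC}$]\label{psp}
Let $\F\neq\Ftwo$. If all subsets of $E^\infty$ are strategically Ramsey, then every set of reals is countable or has a perfect subset. If all $\bP^1_n$ sets are strategically Ramsey, the same holds for every $\bS^1_n$ set of reals.
\end{thm}

\begin{proof}
We prove both statements together. It suffices to consider $Z\subseteq\T$. Put
$$
\A=\{\x\mid\text{for all }\theta\in Z,\text{ the sequence }(\osc(x_k)\theta)_k\text{ converges}\}.
$$
If $Z$ is $\bS^1_n$, then $\A$ is $\bP^1_n$. So in both cases $\A$ is strategically Ramsey.

Suppose first that there is a $W$-tree $T$ whose branches lie in $\A$. Let $\theta$ belong to no $\Theta(T_t)$, $t\in T$. Then at every node there are two successors whose colours are more than $\frac1{10}$ apart. So we can choose a branch along which consecutive terms of $(\osc(x_k)\theta)_k$ are more than $\frac1{20}$ apart, and hence $\theta\notin Z$. Thus $Z\subseteq\bigcup_{t\in T}\Theta(T_t)$, and $Z$ is countable by Lemma \ref{finite}.

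Suppose instead that I can play outside $\A$ in some $F_X$. By Lemma \ref{sparse}, there is a block sequence $(w_j)$ with no subsequence in $\A$. Let $V$ be its span. For $v\in V$, let $v^*$ be the vector $w_j$ with $\min w_j=\min v$. For a normalised block sequence $\x$ of $V$, the set
$$
R_\x=\{\theta\in Z\mid(\osc(x_k^*)\theta)_k\text{ diverges}\}
$$
is non-empty, since $(x^*_k)$ is a subsequence of $(w_j)$. Take $W\subseteq V$ and an analytic $K\subseteq Z$ from Lemma \ref{unif}.

If $K$ were countable, the basis of $W$ would have a subsequence $\y$ such that $(\osc(y^*_k)\theta)_k$ converges for all $\theta\in K$. For any block sequence $\x$ of $[\y]$, the sequence $(x^*_k)$ is a subsequence of $(y^*_k)$. So $R_\x$ would miss $K$, contrary to the choice of $K$. Therefore $K$ is an uncountable analytic set and has a perfect subset.
\end{proof}

\begin{thm}[$\mathrm{ZF}+\mathrm{DC}$]\label{bp}
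Let $\F$ be infinite. If all subsets of $E^\infty$ are strategically Ramsey, then every set of reals has the Baire property. If all $\bP^1_n$ sets are strategically Ramsey, then every $\bS^1_{n+1}$ set has the Baire property.
\end{thm}

\begin{proof}
It is enough to show that each non-meagre $Z\subseteq2^\N$ in the class considered has a non-meagre analytic subset. For, given any $Z$ in the class, let $U$ be the union of the basic open sets in which $Z$ is comeagre. Then $U\setminus Z$ is meagre, and $Z\setminus U$ has no non-meagre analytic subset.

Fix a surjection $\varphi\colon\F\setminus\{0\}\to2^{<\N}$. If $a_0,\ldots,a_m$ are the non-zero coefficients of $v$, in order, put $\Phi(v)=\varphi(a_0)\con\cdots\con\varphi(a_m)$. For $v<w$ and any string $\tau$, there is a scalar $b$ such that $\Phi(v+bw)$ extends $\Phi(v)\con\tau$. For every $\x$, the set
$$
O(\x)=\{\alpha\in2^\N\mid\alpha\text{ extends }(\alpha|k)\con\Phi(x_k)\text{ for infinitely many }k\}
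$$
is a dense $G_\delta$. So, if $Z$ is non-meagre, Lemma \ref{unif} applies to $R_\x=Z\cap O(\x)$ and gives $W$ and an analytic $K\subseteq Z$.

Suppose that $K$ is covered by an increasing sequence of closed nowhere dense sets $C_m$. Every string has an extension $\tau$ such that no element of $C_m$ extends $t\con\tau$ for any string $t$ of length at most $m$. Hence there is a normalised block sequence $\y$ in $W$ such that $\Phi(y_m)$ has this property for each $m$. Let $\x$ be a normalised block sequence of $[\y]$. The expansion of $x_k$ in terms of $\y$ begins with some $y_m$, $m\geq k$, with coefficient $1$. So $\Phi(x_k)$ extends $\Phi(y_m)$. It follows that every $\alpha\in O(\x)$ lies outside $C_k$ for infinitely many $k$, and thus outside $K$. This contradicts the choice of $K$, so $K$ is non-meagre.
\end{proof}

\begin{cor}
Over any fixed field $\F\neq\Ftwo$, such as $\mathbb F_3$ or $\mathbb Q$, the following theories are equiconsistent:
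\begin{enumerate}
\item $\mathrm{ZFC}$ and there is an inaccessible cardinal,
\item $\mathrm{ZFC}$ and all $\bP^1_2$ sets are strategically Ramsey,
\item $\mathrm{ZF}+\mathrm{DC}$ and all sets are strategically Ramsey.
\end{enumerate}
Over $\Ftwo$, theory (2) is equiconsistent with $\mathrm{ZFC}$.
\end{cor}

\begin{proof}
Corollary \ref{solovay} gives models of (2) and (3) from a model of (1). Conversely, by Theorem \ref{psp}, each of (2) and (3) implies the perfect set property for $\bS^1_2$ sets. By the theorem of Specker and Solovay, this makes $\omega_1$ inaccessible in $L$. Over $\Ftwo$, $\mathrm{MA}_{\omega_1}$ implies that $\bS^1_2$ sets are strategically Ramsey \cite{rosendal}, and Lemma \ref{two} passes to their complements.
\end{proof}

In particular, consider a model of $\mathrm{MA}_{\omega_1}$ with $\omega_1=\omega_1^L$. There all $\bS^1_2$ sets are strategically Ramsey over every countable field, while all $\bP^1_2$ sets are so over $\Ftwo$ and over no other field. Thus the restriction on the field in the projective part of Theorem \ref{psp} cannot be removed.

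\end{document}
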